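\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\Dn}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\dr}{\mathsf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\II}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

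\title[Characterization for general Hamiltonians]{Characterization of $H$-Brownian Gibbsian line ensembles for general Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an $H$-Brownian Gibbsian line ensemble is determined by the finite-dimensional distributions of its top curve whenever $H$ is non-constant and satisfies a one-sided mean value inequality. This covers all non-constant Hamiltonians that are convex, monotone or bounded, as well as the hard wall. Within this class the top curve also determines the number of curves and, up to translations, $H$ itself. We then show that the characterization is false for general continuous Hamiltonians. There are smooth counterexamples of arbitrarily slow growth, and for $H(x)=e^x(1-\alpha\cos x)$ the characterization holds when $0\le\alpha<1$ and fails when $\alpha=1$.
\end{abstract}

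\maketitle
\tableofcontents

\section{Introduction and main results}\label{S1}

\subsection{Gibbsian line ensembles}\label{S1.1}
Several central objects of the Kardar-Parisi-Zhang (KPZ) universality class arise as the top curve of a family of interacting Brownian paths. This paper asks for which interactions the law of that one curve determines the law of the family.

Let $\Lambda\subset\R$ be an interval, always with non-empty interior, and let $N\in\N\cup\{\infty\}$. We write $\II pq=\{p,\dots,q\}$ and $\II1\infty=\N$. A \emph{line ensemble} is a family $\CL=(\CL_i)_{i\in\II1N}$ of random continuous functions on $\Lambda$, and $\CL_1$ is its \emph{top curve}. A \emph{continuous Hamiltonian} is a continuous function $H:[-\infty,\infty)\to[0,\infty)$. The \emph{$H$-Brownian Gibbs property} of Corwin and Hammond \cite{CH16} prescribes the conditional law of $\CL_{k_1},\dots,\CL_{k_2}$ on $[a,b]\subset\Lambda$ given the rest of the ensemble. It is the law of independent Brownian bridges $B_{k_1},\dots,B_{k_2}$ with the given endpoints, reweighted by
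\begin{equation}\label{E.weight}
\exp\Big(-\sum_{i=k_1-1}^{k_2}\int_a^bH\big(B_{i+1}(u)-B_i(u)\big)\,du\Big).
\end{equation}
Here $B_{k_1-1}=\CL_{k_1-1}$ and $B_{k_2+1}=\CL_{k_2+1}$, with $\CL_0=\infty$ and $\CL_{N+1}=-\infty$. The KPZ line ensemble has this property with $H(x)=e^x$ \cite{CH16}. The parabolic Airy line ensemble has it with the \emph{hard wall} $H=\infty\cdot\one_{[0,\infty)}$, which forbids intersections \cite{CH14}.

We say that \emph{characterization holds for $(H,N,\Lambda)$} if any two $\II1N$-indexed line ensembles on $\Lambda$ with the $H$-Brownian Gibbs property, whose top curves have the same finite-dimensional distributions, have the same law. Dimitrov and Matetski \cite{DM21} proved this for the hard wall. Dimitrov \cite[Theorem 1.1]{Dim22} proved it for continuous Hamiltonians that are convex and, for some $\lambda>0$, also satisfy
\begin{equation}\label{E.exp}
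\lim_{y\to\infty}\frac{H(x+y)}{H(y)}=e^{\lambda x}\quad\text{locally uniformly in }x.
\end{equation}
The introduction of \cite{Dim22} raises the question of whether continuity, convexity or \eqref{E.exp} can be removed. We know of no later work that enlarges this class of Hamiltonians. Later characterization results concern one particular interaction and ask for less information on the top curve. Examples are the theorem of Aggarwal and Huang \cite{AH} for the Airy line ensemble and that of Basu Roy Chowdhury, Caputo and Ganguly \cite{BCG} for area-tilted ensembles.

Call $H$ \emph{mean-monotone} if there are constants $R,C>0$ such that
\begin{equation}\label{E.MM}
\frac1R\int_{x-R}^xH(y)\,dy\le\inf_{y\in[x,x+R]}H(y)+C\qquad\text{for all }x\in\R.
\end{equation}

\begin{theorem}\label{T.pos}
Let $H$ be a non-constant, mean-monotone, continuous Hamiltonian. Then characterization holds for $(H,N,\Lambda)$ for all $N$ and $\Lambda$. In particular, this is so if $H$ is a non-constant continuous Hamiltonian with any one of the following properties: it is convex; it is monotone; it is bounded; it is uniformly continuous on $\R$; it satisfies \eqref{E.exp}.
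\end{theorem}

\begin{remark}
Thus either of the two assumptions of \cite{Dim22} suffices by itself. Constant Hamiltonians must be excluded, since independent Brownian bridges with arbitrary endpoints then have the Gibbs property.
\end{remark}

\begin{remark}
Theorem \ref{T.main} in the text is more general. It allows $H$ to jump, to be infinite on a half-line and to depend on the index of the curve, so it also contains the theorem of \cite{DM21}. Moreover, it does not assume that the two ensembles have the same Hamiltonian. It concludes that their Hamiltonians agree up to horizontal and vertical translations.
\end{remark}

Theorem \ref{T.pos} suggests that characterization might hold for every non-constant Hamiltonian. This is false, and a counterexample can grow as slowly as one wishes.

\begin{theorem}\label{T.neg}
Let $\omega:\R\to[0,\infty)$ satisfy $\omega(x)\to\infty$ as $x\to\infty$. There is a non-constant continuous Hamiltonian $H$, smooth on $\R$ and with $H\le\omega$, such that characterization fails for $(H,N,\Lambda)$ in both of the following cases:
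\begin{enumerate}
\item[(a)] $N=\infty$ and $\Lambda$ is any interval, including $\R$;
\item[(b)] $3\le N<\infty$ and $\Lambda$ is any bounded interval.
\end{enumerate}
\end{theorem}

For non-decreasing $\omega$, this Hamiltonian satisfies \eqref{E.MM} with $\omega(x)$ in place of $C$. So the constant in \eqref{E.MM} cannot be replaced by any function that tends to infinity, and boundedness is the weakest upper bound on the growth of $H$ that implies characterization. Condition \eqref{E.MM} also locates the exact threshold in an explicit deformation of the KPZ interaction.

\begin{theorem}\label{T.cos}
Let $H^{(\alpha)}(x)=e^x(1-\alpha\cos x)$. If $0\le\alpha<1$, then characterization holds for $(H^{(\alpha)},N,\Lambda)$ for all $N$ and $\Lambda$. If $\alpha=1$, then it fails for $N=\infty$ and $\Lambda=[0,1]$.
\end{theorem}

\begin{remark}
The two ensembles in Theorem \ref{T.neg}(a) already differ in the law of their second curves. Hence for the partial Gibbs property of Definition \ref{D.Gibbs}, under which \cite{DM21,Dim22} prove their general results, characterization fails for every $N\ge2$ and every $\Lambda$. For the full Gibbs property we do not know whether there are non-constant counterexamples with $N=2$, or with finite $N$ on a half-line. We also do not claim that \eqref{E.MM} is necessary for each individual $H$.
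\end{remark}

We now describe the proofs. As in \cite{DM21,Dim22}, we recover the $(k+1)$-st curve from the first $k$. Those papers push the top $k$ curves down on a shrinking time interval and use monotone couplings, which is where \eqref{E.exp} and convexity enter. We instead translate all of the top $k$ curves by one function $h$. This changes only the gap $D=\CL_{k+1}-\CL_k$, and the Cameron-Martin formula shows that the law of the top $k$ curves determines the conditional mean, given these curves, of
\[
U_h=\exp\Big(-\int\big[H(D(u)+h(u))-H(D(u))\big]\,du\Big).
\]
If $h$ alternates rapidly between $h_1,\dots,h_m$ and $0$, then $U_h$ is close to a product of fractional powers of $U_{h_1},\dots,U_{h_m}$. These moments determine the joint law of the variables $U_h$, which in turn determine $D$ and $H$. Passing to the limit requires one integrable majorant for all the oscillating shifts. We obtain it from \eqref{E.MM} by applying Jensen's inequality to a family of shifts in the opposite direction. Quasi-invariance under translations is a classical feature of Gibbs measures on paths \cite{RY76}, and Dauvergne and Syed \cite{DS26} use an infinitesimal version, integration by parts, for $H$-Brownian line ensembles. Rapid alternation is the standard way of producing generalized curves in the sense of Young \cite{You69}.

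The counterexamples use Hamiltonians with increasingly stiff wells far to the right. A short visit of a lower curve to such a well pins the curve above it near a chosen point. We deduce that the laws of top curves are dense, in total variation, among all laws that are absolutely continuous with respect to a reference measure. Correcting the errors one after another then gives two different ensembles with exactly the same top curve law. This last step is a variant of the principle behind the null series of Brown, Shields and Zeller \cite{BSZ60} and the atomic decompositions of Bonsall \cite{Bon91}. A finite-dimensional relative is the non-identifiability of Gaussian location-scale mixtures \cite{Tei60,NN26}. The remaining difficulty is that the lower curves must obey the Gibbs property too. For $N=\infty$ each curve is steered by the next. For finite $N$ we construct a time-independent potential that makes one gap follow a prescribed function of time.

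\subsection{Outline of the paper}
Section \ref{S2} contains the definitions, the general form of Theorem \ref{T.pos} and four auxiliary lemmas. Section \ref{S3} studies translations of the top $k$ curves. The positive results are proved in Section \ref{S4}, and the counterexamples are constructed in Section \ref{S5}. Section \ref{S6} proves the auxiliary lemmas.

\section{Definitions, main result and basic lemmas}\label{S2}

\subsection{Line ensembles and the (partial) $\vec H$-Brownian Gibbs property}
The space $C(\Lambda)$ carries the topology of locally uniform convergence. A $\II1N$-indexed line ensemble on $\Lambda$ is a random element of the Polish space $C(\Lambda)^{\II1N}$. Brownian motions and bridges have diffusion parameter $1$ unless we say otherwise.

\begin{definition}\label{D.Ham}
A \emph{Hamiltonian} is a function $H:[-\infty,\infty)\to[0,\infty]$ that is right-continuous, also at $-\infty$, and has the following property. There is $\w=\w(H)\in(-\infty,\infty]$ such that $H$ is bounded on $[-\infty,x]$ for each $x<\w$, and $H=\infty$ on $[\w,\infty)$. We call $H$ \emph{mean-monotone} if \eqref{E.MM} holds as an inequality in $[0,\infty]$.
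\end{definition}

Continuous Hamiltonians have $\w=\infty$, and the hard wall has $\w=0$. For $d\in C([a,b])$ we set
\[
\CE_H(d)=\int_a^bH(d(u))\,du\ \text{ if }\max d<\w(H),\qquad\CE_H(d)=\infty\ \text{ otherwise}.
\]
This is a Borel function of $d$, finite exactly when $\max d<\w(H)$. For such $d$ and for $h\in C([a,b])$ we define
\begin{equation}\label{E.U}
U^H_h(d)=\exp\big(\CE_H(d)-\CE_H(d+h)\big)\in[0,\infty).
\end{equation}

\begin{definition}\label{D.Gibbs}
Let $\vec H=(H_i)_{1\le i<N}$ be Hamiltonians. A $\II1N$-indexed line ensemble $\CL$ on $\Lambda$ has the \emph{$\vec H$-Brownian Gibbs property} if the following two conditions hold.
\begin{enumerate}
\item Almost surely $\CL_{i+1}-\CL_i<\w(H_i)$ on $\Lambda$ for all $1\le i<N$.
\item Let $k_1\le k_2$ belong to $\II1N$ and let $[a,b]\subset\Lambda$. Let $\PP_{free}$ be the law of independent Brownian bridges $B=(B_{k_1},\dots,B_{k_2})$ from $(a,\CL_i(a))$ to $(b,\CL_i(b))$. Given the values of $\CL$ outside $\II{k_1}{k_2}\times(a,b)$, the law of $(\CL_{k_1},\dots,\CL_{k_2})$ on $[a,b]$ has density $W/Z$ with respect to $\PP_{free}$, where
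\[
W(B)=\exp\Big(-\sum_{i=k_1-1}^{k_2}\CE_{H_i}(B_{i+1}-B_i)\Big),\qquad Z=\E_{free}[W(B)].
\]
Here $B_{k_1-1}=\CL_{k_1-1}$ and $B_{k_2+1}=\CL_{k_2+1}$, and terms with $i=0$ or $i=N$ are omitted.
\end{enumerate}
If (2) is required only for $k_2<N$, we speak of the \emph{partial} $\vec H$-Brownian Gibbs property.
\end{definition}

By (1), $W$ is positive on a uniform neighborhood of the actual curves, so $Z>0$. When all $H_i$ equal one continuous Hamiltonian, these are the definitions of \cite{Dim22}, since the omitted terms are constant. For the hard wall they are those of \cite{DM21}. Index-dependent Hamiltonians appear in \cite{DS26}. By the tower property, both Gibbs properties are preserved by restriction to a subinterval, and the partial one is also preserved by restriction to the top $k$ curves.

\subsection{Main result}

\begin{theorem}\label{T.main}
Let $1\le N_1\le N_2\le\infty$. For $v=1,2$, let $\CL^v$ be a $\II1{N_v}$-indexed line ensemble on $\Lambda$ with the partial $\vec H^v$-Brownian Gibbs property, where every $H^v_i$ is non-constant and mean-monotone. Suppose that $\CL^1_1$ and $\CL^2_1$ have the same finite-dimensional distributions. Then for each $1\le i<N_1$ there are unique $s_i,c_i\in\R$ with
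\[
H^2_i(x)=H^1_i(x-s_i)+c_i\qquad\text{for all }x\in\R,
\]
and $(\CL^2_i)_{i\in\II1{N_1}}$ has the same law as $(\CL^1_i+s_1+\dots+s_{i-1})_{i\in\II1{N_1}}$. In particular, if $N_1=N_2$ and $\vec H^1=\vec H^2$, then $\CL^1$ and $\CL^2$ have the same law.
\end{theorem}

\begin{corollary}\label{C.N}
If in Theorem \ref{T.main} the ensemble $\CL^1$ has the full $\vec H^1$-Brownian Gibbs property, then $N_1=N_2$.
\end{corollary}

\subsection{Basic lemmas}\label{S2.3}
The following lemmas are proved in Section \ref{S6}. The first two are used for Theorem \ref{T.main}, and the last two for the counterexamples.

\begin{lemma}\label{L.mom}
Let $\mu_1,\mu_2$ be finite measures on $[0,\infty)^m$ with the same total mass. Suppose that for every non-empty $S\subset\II1m$ and all $p_j>0$ with $\sum_{j\in S}p_j<1$, the integral $\int\prod_{j\in S}y_j^{p_j}\,\mu_v(dy)$ is finite and does not depend on $v$. Then $\mu_1=\mu_2$.
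\end{lemma}

Given $a<b$, let $\CS$ be the set of smooth functions with compact support in $(a,b)$, and let $\CS_+$ consist of the non-negative ones.

\begin{lemma}\label{L.inj}
There is a countable set $\CS_0\subset\CS$ with the following property. For $v=1,2$, let $H^v$ be a Hamiltonian and let $d^v\in C([a,b])$ satisfy $\max d^v<\w(H^v)$. If $U^{H^1}_h(d^1)=U^{H^2}_h(d^2)$ for all $h\in\CS_0$, then for almost every $u\in[a,b]$ the number $s=d^2(u)-d^1(u)$ satisfies
\[
H^2(x)=H^1(x-s)+H^2(-\infty)-H^1(-\infty)\qquad\text{for all }x\in\R.
\]
\end{lemma}

For a non-zero $\sigma$-finite measure $\m$, let $\Dn(\m)$ be the set of probability measures that are absolutely continuous with respect to $\m$. We view it as a closed subset of $L^1(\m)$. We write $\|\cdot\|$ for the total variation norm, so two probability measures are at distance $2$ exactly when they are mutually singular. The image of a measure $P$ under a map $X$ is denoted by $P_X$.

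\begin{lemma}\label{L.dense}
\begin{enumerate}
\item[(a)] Let $\mathcal K\subset\Dn(\m)$ be convex and non-empty. Suppose that every bounded measurable $F$ with $\int F\,d\nu\le0$ for all $\nu\in\mathcal K$ satisfies $F\le0$ $\m$-almost everywhere. Then $\mathcal K$ is dense in $\Dn(\m)$.
\item[(b)] Let $\CG$ be a set of probability measures on a measurable space, closed under countable convex combinations, and let $X,Y$ be measurable maps on that space. Suppose that $\{P_X:P\in\CG\}$ is a dense subset of $\Dn(\m)$, and that $\|P_X-P'_X\|<\|P_Y-P'_Y\|$ for some $P,P'\in\CG$. Then there are $Q,Q'\in\CG$ with $Q_X=Q'_X$ and $Q_Y\ne Q'_Y$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{L.clock}
Let $\gamma$ be a smooth function on $[0,T]$ with $\gamma'>1$. There are smooth bounded functions $\dr_n:\R\to\R$ with bounded derivatives such that the diffusions
\[
dY_n=\dr_n(Y_n)\,dt+dB,\qquad Y_n(0)=\gamma(0),
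\]
driven by a Brownian motion $B$, satisfy $\max_{[0,T]}|Y_n-\gamma|\to0$ in probability.
\end{lemma}

\section{Key lemmas}\label{S3}
In this section $k\in\N$, and $\CL$ is a $\II1{k+1}$-indexed line ensemble on $[a,b]$ with the partial $\vec H$-Brownian Gibbs property. We write
\[
X=(\CL_1,\dots,\CL_k),\qquad D=\CL_{k+1}-\CL_k,\qquad H=H_k,\qquad\w=\w(H),\qquad U_h=U^H_h.
\]
We also write $X+h=(X_1+h,\dots,X_k+h)$ and $\|X\|_\infty=\max_{i,u}|X_i(u)|$.

\subsection{Translating the top $k$ curves}
A \emph{shift} is a function $h\in C([a,b])$ with $h(a)=h(b)=0$ that is $C^2$ on each closed interval of some finite partition of $[a,b]$. For $f\in C([a,b])$ we define $\int h'\,df$ by integrating by parts on each interval of the partition. When $f$ is a Brownian bridge, this is a version of the Wiener integral. Put
\[
M_h(X)=\sum_{i=1}^k\int_a^bh'\,dX_i-\frac k2\int_a^bh'(u)^2\,du.
\]

\begin{lemma}\label{L.shift}
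For every shift $h$ and every measurable $G\ge0$,
\begin{equation}\label{E.shift}
\E\big[G(X,D)\,e^{M_h(X)}\,U_h(D)\big]\le\E\big[G(X+h,D-h)\big],
\end{equation}
with equality if $h\ge0$. Moreover, $\PP(\max(D+h)=\w)=0$.
\end{lemma}

\begin{proof}
Condition on $g=\CL_{k+1}$ and on the endpoints of $X$, and use the notation of Definition \ref{D.Gibbs} with $k_1=1$ and $k_2=k$. The Cameron-Martin formula states that $\E_{free}[\Psi(B+h)]=\E_{free}[\Psi(B)e^{M_h(B)}]$ for $\Psi\ge0$. Hence
\[
\E_{free}\big[G(B+h,g-B_k-h)\,W(B)\big]=\E_{free}\big[G(B,g-B_k)\,e^{M_h(B)}\,W(B-h)\big].
\]
The translation does not change the gaps between $B_1,\dots,B_k$, so $W(B-h)=W(B)U_h(g-B_k)$ on $\{W(B)>0\}$. We discard the event $\{W(B)=0\}$ on the right, divide by $Z$ and average over the conditioning to get \eqref{E.shift}. If $h\ge0$, then $W(B)=0$ implies $W(B-h)=0$, so nothing was discarded.

For the last claim we may assume $\w<\infty$ and work under $\PP_{free}$. The sine series of the bridge gives $B_k=\tilde B+\zeta e$, where $e(u)=\sin(\pi(u-a)/(b-a))$ and $\zeta$ is a non-degenerate Gaussian variable independent of $\tilde B$. Suppose that $\max(g+h-\tilde B-ze)=\w$ for some $z$. The values at $a$ and $b$ are below $\w$, so the maximum is attained where $e>0$. It therefore exceeds $\w$ for all smaller $z$. Thus at most one value of $\zeta$ gives equality.
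\end{proof}

\subsection{An integrable majorant}
The next lemma is the only place where mean-monotonicity is used.

\begin{lemma}\label{L.maj}
Suppose that $H$ is mean-monotone. Fix $a<a'<b'<b$ and $L>0$. There is a random variable $\Gamma$ such that $\E[\Gamma\,\one\{\|X\|_\infty\le K\}]<\infty$ for every $K$, and almost surely $U_h(D)\le\Gamma$ for all continuous $h:[a,b]\to[0,L]$ that vanish outside $[a',b']$.
\end{lemma}

\begin{proof}
Let $R,C$ be as in \eqref{E.MM} and write $\bar H(x)=R^{-1}\int_{x-R}^xH$. Let $\chi$ vanish at $a$ and $b$, equal $1$ on $[a',b']$, and be affine on $[a,a']$ and $[b',b]$. Define
\[
\Gamma_0=\exp\Big(\int_a^b\chi(u)^2\,(H-\bar H)(D(u))\,du\Big).
\]
The integrand is bounded because $\max D<\w$. We show that a constant multiple of $\Gamma_0$ has both properties.

\step1 By \eqref{E.MM}, $\bar H(x)\le H(x+r)+C$ for $r\in[0,R]$. Averaging over $r$ gives $\bar H(x)\le\bar H(x+R)+C$. By iteration,
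\[
\bar H(x)\le H(x+r)+C_L\quad\text{for }r\in[0,L],\qquad\text{where }C_L=C(1+L/R).
\]
Let $h$ be as in the statement, with $U_h(D)>0$. We use the last inequality on $[a',b']$ and the bound $H-\bar H\ge-C$ elsewhere to obtain
\[
\log U_h(D)\le\int_{a'}^{b'}(H-\bar H)(D(u))\,du+C_L(b-a)\le\log\Gamma_0+(C+C_L)(b-a).
\]

\step2 For $s\in(0,1)$ define
\[
\xi_s(u)=-R\big(1-s\chi(u)^{-2}\big)\ \text{ if }\chi(u)^2>s,\qquad\xi_s(u)=0\ \text{ otherwise}.
\]
This is a shift whose partition has five intervals. There is a constant $A$, independent of $s$, such that on each of them
\[
|\xi_s'|\le As\chi^{-3}\one\{s\le\chi^2\}\le As^{-1/2},\qquad|\xi_s''|\le As\chi^{-4}\one\{s\le\chi^2\}.
\]
Consequently $\int_0^1\xi_s'(u)^2\,ds\le A^2/3$ and $\int_0^1|\xi_s''(u)|\,ds\le A/2$ for almost every $u$, and $\int_0^1\sup|\xi_s'|\,ds\le2A$. These three bounds control the quadratic term of $M_{\xi_s}$, the integral against $\xi''_s$ and the boundary terms. So for some constant $A'$,
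\begin{equation}\label{E.M}
\int_0^1|M_{\xi_s}(X)|\,ds\le A'(1+\|X\|_\infty).
\end{equation}

Let $s$ be uniform on $(0,1)$ and fix $u$. With probability $\chi(u)^2$ the variable $\xi_s(u)$ is uniform on $(-R,0)$, and otherwise it is zero. Since $\xi_s\le0$, all energies are finite, and Fubini's theorem gives
\[
\int_0^1\log U_{\xi_s}(D)\,ds=\log\Gamma_0.
\]
By \eqref{E.M} and Jensen's inequality,
\[
\Gamma_0\le e^{A'(1+\|X\|_\infty)}\int_0^1e^{M_{\xi_s}(X)}\,U_{\xi_s}(D)\,ds.
\]
The last integral has expectation at most $1$, by \eqref{E.shift} with $G=1$. Therefore $\E[\Gamma_0\one\{\|X\|_\infty\le K\}]\le e^{A'(1+K)}$.
\end{proof}

\subsection{Rapidly alternating shifts}

\begin{lemma}\label{L.osc}
Let $h_1,\dots,h_m\in\CS_+$, and let $p_j>0$ with $\sum_jp_j<1$. There are $g_n\in\CS_+$, not depending on $H$ or $\CL$, such that $g_n\le\max_jh_j$ and almost surely
\[
\lim_{n\to\infty}U_{g_n}(D)=\prod_{j=1}^mU_{h_j}(D)^{p_j}.
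\]
\end{lemma}

\begin{proof}
Choose disjoint open intervals $I_j\subset(0,1)$ of lengths $p_j$. Let $\psi_{j,n}:\R\to[0,1]$ be smooth and $1$-periodic, zero on $[0,1]\setminus I_j$, and equal to $1$ on a subinterval of $I_j$ of length $(1-2^{-n})p_j$. Put $g_n(u)=\sum_j\psi_{j,n}(nu)h_j(u)$. By Lemma \ref{L.shift} we may assume that $\max(D+h_j)\ne\w$ for all $j$.

Suppose that $\max(D+h_j)>\w$ for some $j$. Then $D+h_j>\w$ on an open interval, which for large $n$ contains a point where $g_n=h_j$. So both sides vanish for large $n$.

Otherwise $\max(D+h_j)<\w$ for all $j$. Then the functions $\phi_j=H(D+h_j)-H(D)$ are bounded, and the functions $H(D+g_n)-H(D)$ are bounded uniformly in $n$. Outside a set whose measure tends to zero, the latter equal $\sum_j\one\{nu\in I_j+\Z\}\phi_j(u)$. Finally,
\[
\int_a^b\one\{nu\in I_j+\Z\}\,\phi(u)\,du\to p_j\int_a^b\phi(u)\,du
\]
for step functions $\phi$, and hence for all $\phi\in L^1$. Taking $\phi=\phi_j$ completes the proof.
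\end{proof}

\section{Proofs of Theorem \ref{T.main} and Corollary \ref{C.N}}\label{S4}
Both results follow from the next proposition, which we prove in Section \ref{S4.1}.

\begin{proposition}\label{P.main}
For $v=1,2$, let $\CL^v$ be a $\II1{k+1}$-indexed line ensemble on $[a,b]$ with the partial $\vec H^v$-Brownian Gibbs property, where $H^v_k$ is mean-monotone and possibly constant. Define $X^v$, $D^v$ and $U^v_h$ as in Section \ref{S3}. If $X^1$ and $X^2$ have the same law, then $\CL^1$ and $\CL^2$ can be coupled so that almost surely
\[
X^1=X^2\qquad\text{and}\qquad U^1_h(D^1)=U^2_h(D^2)\quad\text{for all }h\in\CS_0.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T.main}]
We begin with uniqueness. Letting $x\to-\infty$ determines $c_i$. Two different values of $s_i$ would make $H^1_i$ periodic, and a periodic function with a limit at $-\infty$ is constant. In particular $s_i$ depends only on the Hamiltonians, so it suffices to treat $\Lambda=[a,b]$.

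We prove by induction on $k$ that $s_1,\dots,s_{k-1}$ exist and that the claimed identity in law holds for the top $k$ curves. The case $k=1$ is the hypothesis. Suppose the claim holds for some $k<N_1$, and restrict both ensembles to their top $k+1$ curves. Subtract $s_1+\dots+s_{\min(i,k)-1}$ from $\CL^2_i$, and translate $H^2_1,\dots,H^2_{k-1}$ accordingly. This preserves the partial Gibbs property and does not change $D^2$ or $H^2_k$. Now $X^1$ and $X^2$ have the same law.

Take the coupling of Proposition \ref{P.main}. By Lemma \ref{L.inj}, $s_k$ and $c_k$ exist, and by their uniqueness we have almost surely $D^2(u)-D^1(u)=s_k$ for almost every $u$. By continuity $D^2=D^1+s_k$. Together with $X^1=X^2$ this completes the induction step. When $N_1=\infty$, the laws of the top $k$ curves for all $k$ determine the law of the ensemble.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.pos}]
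The first claim is a special case of Theorem \ref{T.main}. We verify \eqref{E.MM} with $R=1$ in the listed cases. It is clear if $H$ is non-decreasing. It is also clear if the oscillation of $H$ on $[x-1,x+1]$ is bounded in $x$, which covers bounded and uniformly continuous $H$. Since $H(-\infty)$ is finite, a convex $H$ is non-decreasing and a non-increasing $H$ is bounded. Under \eqref{E.exp}, the integral and the infimum in \eqref{E.MM}, divided by $H(x)$, tend to $(1-e^{-\lambda})/\lambda<1$ and to $1$ as $x\to\infty$. So \eqref{E.MM} holds for all $x$ above some $x_0$, and its left side is bounded for $x\le x_0$.
\end{proof}

\subsection{Proof of Proposition \ref{P.main}}\label{S4.1}
We show that for all $h_1,\dots,h_m\in\CS$ the law of
\begin{equation}\label{E.vec}
\big(X^v,U^v_{h_1}(D^v),\dots,U^v_{h_m}(D^v)\big)
\end{equation}
does not depend on $v$. The same then holds for $(X^v,(U^v_h(D^v))_{h\in\CS_0})$. To get the coupling, we sample this variable once and then sample each $\CL^v$ from its regular conditional distribution.

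\step1 Suppose that $h_1,\dots,h_m\in\CS_+$. Let $A$ be a bounded Borel subset of $C([a,b])^k$. For $h\in\CS_+$, the equality case of \eqref{E.shift} with $G=\one_Ae^{-M_h}$ gives
\[
\E\big[\one_A(X^v)\,U^v_h(D^v)\big]=\E\big[\one_A(X^v+h)\,e^{-M_h(X^v+h)}\big].
\]
The right side does not depend on $v$. Take $h=g_n$ from Lemma \ref{L.osc}. The functions $g_n$ are uniformly bounded and supported in one compact subinterval of $(a,b)$, so Lemma \ref{L.maj} allows dominated convergence. Hence
\[
\E\Big[\one_A(X^v)\prod_{j=1}^mU^v_{h_j}(D^v)^{p_j}\Big]
\]
is finite and independent of $v$ whenever $p_j>0$ and $\sum_jp_j<1$. The same applies to every subfamily of the $h_j$. By Lemma \ref{L.mom}, the laws of \eqref{E.vec} agree on all sets $A\times A'$ with $A'\subset[0,\infty)^m$ Borel. They are therefore equal.

\step2 For general $h_j\in\CS$, choose $h\in\CS_+$ with $h+h_j\ge0$ for all $j$. We omit $v$ from the notation. Given a measurable $F\ge0$, put
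\[
G(x,d)=F\big(x-h,(U_{h_j}(d+h))_{j\le m}\big)\ \text{ if }\max(d+h)<\w,\qquad G(x,d)=0\ \text{ otherwise}.
\]
By \eqref{E.U}, $U_{h_j}(D+h)=U_{h+h_j}(D)/U_h(D)$ on $\{U_h(D)>0\}$. The equality case of \eqref{E.shift} gives
\[
\E\Big[F\big(X,(U_{h_j}(D))_{j\le m}\big)\Big]
=\E\Big[F\Big(X-h,\Big(\frac{U_{h+h_j}(D)}{U_h(D)}\Big)_{j\le m}\Big)e^{M_h(X)}U_h(D);\ U_h(D)>0\Big].
\]
By Step 1, applied to $h,h+h_1,\dots,h+h_m$, the right side does not depend on $v$. \qed

\subsection{Proof of Corollary \ref{C.N}}
Suppose that $k=N_1<N_2$. Append to $\CL^1$ the curve $\CL^1_{k+1}\equiv0$, with Hamiltonian $H^1_k\equiv0$. The full Gibbs property of $\CL^1$ is the partial Gibbs property of the enlarged ensemble. By Theorem \ref{T.main}, after subtracting constants from the curves of $\CL^2$ as above, $X^1$ and $X^2$ have the same law. Proposition \ref{P.main} and Lemma \ref{L.inj} now show that $H^2_k$ is constant, a contradiction. \qed

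\section{Proofs of Theorems \ref{T.neg} and \ref{T.cos}}\label{S5}
In this section $H$ is a continuous Hamiltonian. We consider the following conditions.
\begin{enumerate}
\item[(H1)] $H=0$ on $[-\infty,0]$, and $H(x)\to\infty$ as $x\to\infty$.
\item[(H2)] There are $z_m\in\R$ and $\delta_m\downarrow0$ such that $\delta_mH(z_m+x)\to x^2$ locally uniformly.
\item[(H3)] For every continuous $V:\R\to[0,\infty)$ there are $z_m,c_m\in\R$ such that $H(z_m+x)-c_m\to V(x)$ locally uniformly, and $H(z_m+x)-c_m\ge-|x|$ for all $m$ and $x$.
\end{enumerate}
For example, $H(x)=(\sqrt x+x^3\sin^2(\log x))\one\{x>0\}$ satisfies (H1) and (H2), with $z_m=1/\delta_m=e^{\pi m}$.

\begin{proposition}\label{P.inf}
Suppose either that $H$ satisfies {\rm(H1)} and {\rm(H2)} and $\Lambda$ is any interval, or that $H=H^{(1)}$ and $\Lambda=[0,1]$. Then there are two $\N$-indexed line ensembles on $\Lambda$ with the $H$-Brownian Gibbs property whose first curves have the same law and whose second curves do not.
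\end{proposition}

\begin{proposition}\label{P.fin}
If $H$ satisfies {\rm(H2)} and {\rm(H3)}, $3\le N<\infty$ and $\Lambda$ is bounded, then characterization fails for $(H,N,\Lambda)$.
\end{proposition}

We prove these in Sections \ref{S5.2} and \ref{S5.3}, and first deduce the theorems.

\begin{proof}[Proof of Theorem \ref{T.neg}]
It suffices to construct a smooth $H\le\omega$ with (H1)--(H3). Choose smooth $V_m\ge0$ supported in $[-m-1,m+1]$ as follows. For even $m$, let $V_m(x)=mx^2$ on $[-m,m]$. Choose the odd terms so that every continuous $V\ge0$ is the locally uniform limit of a subsequence, which is possible by separability. Let $z_m$ increase so fast that the intervals $[z_m-m-3,z_m+m+1]$ are disjoint subsets of $(0,\infty)$ and
\[
\omega\ge\sqrt m+\max V_m\quad\text{on }[z_m-m-3,\infty).
\]
Let $\hat H$ be a smooth, non-decreasing, $1$-Lipschitz function that rises from $\sqrt{m-1}$ to $\sqrt m$ on $[z_m-m-3,z_m-m-1]$ for each $m\ge1$ and is locally constant elsewhere. Put
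\[
H(x)=\hat H(x)+\sum_{m\ge1}V_m(x-z_m).
\]
Then $H\le\omega$ and (H1) holds. The function $H(z_m+x)-\sqrt m$ equals $V_m(x)$ for $|x|\le m$, and is at least $\hat H(z_m+x)-\hat H(z_m)\ge-|x|$ for all $x$. This gives (H3), and it gives (H2) along even $m$ with $\delta_m=1/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.cos}]
For $\alpha<1$ we have $(1-\alpha)e^x\le H^{(\alpha)}(x)\le2e^x$. So \eqref{E.MM} holds with $R=2/(1-\alpha)$, and Theorem \ref{T.pos} applies. The case $\alpha=1$ is part of Proposition \ref{P.inf}.
\end{proof}

\subsection{Pinning a curve by its lower neighbor}
For functions $x,y$ on $\Lambda$ and a set $A\subset\Lambda$, write
\[
W_A(x,y)=\exp\Big(-\int_AH(y(t)-x(t))\,dt\Big).
\]
The next lemma is what we need to apply Lemma \ref{L.dense}(a).

\begin{lemma}\label{L.spike}
Let $\Lambda$ be a compact interval or $\R$. Let $\rho$ be a measure on $C(\Lambda)$, and let $y_0\in C(\Lambda)$. Suppose that $W_\Lambda(\cdot,y_0)>0$ $\rho$-almost everywhere, and that $W_{\Lambda\setminus I}(\cdot,y_0)\in L^1(\rho)$ for every compact interval $I\subset\Lambda$. Assume one of the following:
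\begin{enumerate}
\item[(A)] $H$ satisfies {\rm(H2)};
\item[(B)] $H=H^{(1)}$, $\Lambda=[0,1]$, and $\rho$ has a bounded density with respect to the law of a Brownian bridge from $0$ to $0$.
\end{enumerate}
Let $F$ be bounded and measurable, and suppose that
\begin{equation}\label{E.neg}
\int F(x)\,W_\Lambda(x,y)\,\rho(dx)\le0
\end{equation}
for all $y\in C(\Lambda)$ that agree with $y_0$ outside a compact subset of the interior of $\Lambda$. Then $F\le0$ $\rho$-almost everywhere.
\end{lemma}

\begin{proof}
We must show that the finite signed measure $\sigma=FW_\Lambda(\cdot,y_0)\rho$ is non-positive.

\step1 In both cases $\delta_mH(z_m+\cdot)\to G$ locally uniformly for some $z_m$ and $\delta_m\downarrow0$. In case (A), $G(x)=x^2$. In case (B), $G=H$, with $z_m=2\pi m$ and $\delta_m=e^{-2\pi m}$.

Fix interior points $t_1<\dots<t_l$ of $\Lambda$, as well as $\theta\in\R^l$ and $\beta>0$. For large $m$, let $y_m$ equal $z_m+\theta_j$ on $[t_j,t_j+\beta\delta_m]$ for each $j$, and $y_0$ elsewhere. It is a locally bounded pointwise limit of continuous functions that agree with $y_0$ outside a fixed compact interval $I$ in the interior of $\Lambda$. So \eqref{E.neg} holds for $y_m$, by dominated convergence with the majorant $W_{\Lambda\setminus I}(\cdot,y_0)$. Letting $m\to\infty$ with the same majorant gives
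\[
\int\prod_{j=1}^le^{-\beta G(\theta_j-x(t_j))}\,\sigma(dx)\le0.
\]
Let $\varphi\ge0$ be continuous with compact support in $\R^l$. Integrating over $\theta$, we get
\begin{equation}\label{E.phi}
\int\varphi_\beta\big(x(t_1),\dots,x(t_l)\big)\,\sigma(dx)\le0,\quad\text{where}\quad\varphi_\beta(z)=\beta^{l/2}\int\varphi(\theta)\prod_{j=1}^le^{-\beta G(\theta_j-z_j)}\,d\theta.
\end{equation}

\step2 In case (A), $\varphi_\beta\to\pi^{l/2}\varphi$ boundedly as $\beta\to\infty$. So $\sigma$ is non-positive on cylinder sets with interior times. These form an algebra that generates the Borel sets, and hence $\sigma\le0$.

\step3 In case (B), $G$ vanishes exactly on $2\pi\Z$, and $G''(-2\pi k)=e^{-2\pi k}$. Laplace's method gives
\[
\lim_{\beta\to\infty}\varphi_\beta(z)=(2\pi)^{l/2}\sum_{k\in\Z^l}e^{\pi(k_1+\dots+k_l)}\varphi(z-2\pi k).
\]
Since $\sqrt r\int_0^{2\pi}e^{-r(1-\cos s)}ds$ is bounded over $r>0$ and $\varphi$ has compact support, we also have $\varphi_\beta(z)\le C_\varphi\prod_je^{z_j/2}$ uniformly in $\beta$.

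Let $B$ be a Brownian bridge from $0$ to $0$ on $[0,1]$, and let $f$ be the bounded density of $\sigma$ with respect to its law. Take $l=n-1$ and $t_j=j/n$. Let $p_n$ be the Gaussian density of $(B(t_j))_{j\le l}$, and let $f_n(z)$ be the conditional mean of $f(B)$ given that this vector equals $z$. We let $\beta\to\infty$ in \eqref{E.phi} by dominated convergence and change variables. Since $\varphi$ is arbitrary,
\begin{equation}\label{E.lattice}
\sum_{k\in\Z^l}e^{\pi(k_1+\dots+k_l)}f_n(z+2\pi k)\,p_n(z+2\pi k)\le0\qquad\text{for almost every }z.
\end{equation}
We show that the terms with $k\neq0$ are negligible. Set $z_0=z_n=k_0=k_n=0$, $\Delta_j=z_j-z_{j-1}$ and $d_j=k_j-k_{j-1}$. If $|\Delta_j|\le1$ for all $j$, then
\[
\log\frac{p_n(z+2\pi k)}{p_n(z)}=-\frac n2\sum_{j=1}^n\big(4\pi^2d_j^2+4\pi d_j\Delta_j\big)\le-n(2\pi^2-2\pi)\sum_{j=1}^n|d_j|.
\]
Also $k_1+\dots+k_l\le n\sum_j|d_j|$ and $2\pi^2-3\pi>10$. For almost every such $z$, \eqref{E.lattice} therefore gives
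\[
f_n(z)\le\sup|f|\cdot\Big[\Big(\sum_{d\in\Z}e^{-10n|d|}\Big)^n-1\Big].
\]
The right side tends to zero. Let $n\to\infty$ along powers of $2$, with $z=(B(t_j))_{j\le l}$. The condition on the $\Delta_j$ eventually holds by continuity of $B$, and $f_n(z)\to f(B)$ almost surely by martingale convergence. Hence $f(B)\le0$ almost surely.
\end{proof}

\subsection{Proof of Proposition \ref{P.inf}}\label{S5.2}
It suffices to treat compact intervals and $\R$. Indeed, for a bounded interval we restrict an example on its closure, and the second curves still have different laws by continuity. In an example on $\R$ the laws of the second curves differ on some compact interval, so a time translation followed by a restriction gives an example on any half-line.

\step1 We define reference measures $\m_i$ and sets $\Omega_i\subset C(\Lambda)$ that carry them. If $\Lambda$ is compact, let $\m_i$ be the law of a Brownian bridge from $0$ to $0$, and let $\Omega_i=C(\Lambda)$. If $\Lambda=\R$, let $B$ be a two-sided Brownian motion with $B(0)=0$, and put
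\[
\m_i=\int_\R e^{-2iz}\,\mathrm{Law}\big(z+B(t)-i|t|:t\in\R\big)\,dz,\qquad\Omega_i=\Big\{x:\lim_{|t|\to\infty}\frac{x(t)}{|t|}=-i\Big\}.
\]
This measure is finite on each set $\{|x(0)|\le K\}$.

Each $\m_i$ is invariant under \emph{resampling}, that is, under replacing the path on a compact interval by a Brownian bridge with the same endpoints. This is clear for compact $\Lambda$. For $\Lambda=\R$, the restriction of $\int\mathrm{Law}(z+B)\,dz$ to $[-T,T]$ is Brownian motion started from Lebesgue measure at time $-T$. By Girsanov's theorem, the restriction of $\m_i$ has density $\exp(-ix(-T)-ix(T)-i^2T)$ with respect to it. This density depends only on the endpoints, and $T$ is arbitrary, so the invariance follows.

Put $Z_0=1$ and define recursively
\[
\rho_i(dx)=Z_{i-1}(x)\,\m_i(dx),\qquad Z_i(y)=\int W_\Lambda(x,y)\,\rho_i(dx)\quad\text{for }y\in\Omega_{i+1}.
\]
We have $W_\Lambda>0$ on $\Omega_i\times\Omega_{i+1}$; for $\Lambda=\R$ this is because $H$ vanishes on $(-\infty,0]$. Hence $Z_i>0$. We claim that
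\begin{equation}\label{E.finite}
\int W_{\Lambda\setminus I}(x,y)\,\rho_i(dx)<\infty\quad\text{for all }i\ge1,\ y\in\Omega_{i+1}\text{ and compact intervals }I\subset\Lambda.
\end{equation}
For compact $\Lambda$ this is clear, as all $Z_i\le1$. For $\Lambda=\R$ we prove it in Step 4. In particular $Z_i<\infty$, and
\[
K_i(y,dx)=Z_i(y)^{-1}\,W_\Lambda(x,y)\,\rho_i(dx)
\]
is a probability measure equivalent to $\m_i$ for each $y\in\Omega_{i+1}$.

\step2 We show that $\{\nu K_i:\nu\in\Dn(\m_{i+1})\}$ is dense in $\Dn(\m_i)$. Let $F$ be bounded, with non-positive integral against every $\nu K_i$. Then
\[
\Psi(y)=\int F(x)\,W_\Lambda(x,y)\,\rho_i(dx)\le0\qquad\text{for $\m_{i+1}$-almost every }y.
\]
Let $I_1\subset I_2\subset\cdots$ be compact intervals whose interiors exhaust the interior of $\Lambda$. By invariance and Fubini's theorem, there is $y_0\in\Omega_{i+1}$ such that, for each $n$, $\Psi(y)\le0$ almost surely when $y$ is obtained from $y_0$ by resampling on $I_n$. By \eqref{E.finite}, $\Psi$ is continuous on the set of continuous functions that agree with $y_0$ outside the interior of $I_n$. Brownian bridges have full support, so $\Psi\le0$ on this whole set. Lemma \ref{L.spike} gives $F\le0$ almost everywhere for $\rho_i$, hence for $\m_i$. Lemma \ref{L.dense}(a) now gives the density.

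\step3 Call a sequence $\mu_i\in\Dn(\m_i)$ \emph{consistent} if $\mu_i=\mu_{i+1}K_i$ for all $i\ge1$. By Kolmogorov's extension theorem, such a sequence defines an $\N$-indexed line ensemble for which $\CL_i$ has law $\mu_i$, and $(\CL_1,\dots,\CL_{n+1})$ has law
\[
\mu_{n+1}(dx_{n+1})\prod_{i=1}^nK_i(x_{i+1},dx_i)=\frac{\mu_{n+1}(dx_{n+1})}{Z_n(x_{n+1})}\prod_{i=1}^nW_\Lambda(x_i,x_{i+1})\,\m_i(dx_i).
\]
The $\m_i$ are invariant under resampling and $W_\Lambda=W_{[a,b]}W_{\Lambda\setminus[a,b]}$, so these $n+1$ curves have the partial $H$-Brownian Gibbs property. Since $n$ is arbitrary, the whole ensemble has the $H$-Brownian Gibbs property by the monotone class theorem. Let $\CG$ be the set of laws obtained in this way. It is closed under countable convex combinations.

For each $n$, the laws of $\CL_n$ under members of $\CG$ are dense in $\Dn(\m_n)$. This is the usual Mittag-Leffler argument. Given $\nu_n\in\Dn(\m_n)$ and $\epsilon>0$, use Step 2 to choose $\nu_{j+1}\in\Dn(\m_{j+1})$ with $\|\nu_{j+1}K_j-\nu_j\|\le2^{-j}\epsilon$ for all $j\ge n$. Markov kernels do not increase total variation. So the limits $\mu_i=\lim_{j\to\infty}\nu_jK_{j-1}\cdots K_i$ exist, form a consistent sequence, and satisfy $\|\mu_n-\nu_n\|\le\epsilon$.

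Choose mutually singular $\nu,\nu'\in\Dn(\m_2)$. The measures $\nu K_1$ and $\nu'K_1$ are equivalent, so $\|\nu K_1-\nu'K_1\|<2=\|\nu-\nu'\|$. If $P,P'\in\CG$ have second curve laws close enough to $\nu$ and $\nu'$, then $\|P_{\CL_1}-P'_{\CL_1}\|<\|P_{\CL_2}-P'_{\CL_2}\|$. Lemma \ref{L.dense}(b) with $X=\CL_1$ and $Y=\CL_2$ gives the two ensembles.

\step4 It remains to prove \eqref{E.finite} for $\Lambda=\R$. Fix $n\in\N$ and $T>0$. Let $\kappa=n^2+2$ and $S(x)=\sup_{t\ge0}(-x(t)-\kappa t)$, which is finite on $\Omega_1,\dots,\Omega_{n+1}$. We show by induction on $i\le n$ that for some finite constants $C_i$,
\begin{equation}\label{E.ind}
Z_i(y)\le\int W_{(T,\infty)}(x,y)\,\rho_i(dx)\le C_i\,e^{i(i+1)S(y)}\qquad\text{for }y\in\Omega_{i+1}.
\end{equation}
We may assume that $Z_{i-1}\le C_{i-1}e^{i(i-1)S}$, which for $i=1$ holds with $C_0=1$.

Write $x(t)=z+B(t)-i|t|$ and $r=-S(y)-z$. Then $y(t)-x(t)\ge r-B(t)-\kappa t$ for $t\ge0$. Also $S(x)=\Xi-z$, where $\Xi=\sup_{t\ge0}(-B(t)-(\kappa-i)t)$ is exponential with rate $2(\kappa-i)>2i(i-1)$. Put
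\[
\underline H(x)=\inf_{[x,\infty)}H,\qquad q(r)=\E\exp\Big(-\int_T^\infty\underline H\big(r-B(t)-\kappa t\big)\,dt\Big).
\]
By the Cauchy-Schwarz inequality, the integral in \eqref{E.ind} is at most
\[
C_{i-1}\,e^{i(i+1)S(y)}\,\E\big[e^{2i(i-1)\Xi}\big]^{1/2}\int_\R e^{i(i+1)r}q(r)^{1/2}\,dr.
\]
Let $0<\epsilon\le1/(8\kappa)$ and $r\ge T/\epsilon$. If $B\le r/4$ on $[0,2\epsilon r]$, then $r-B(t)-\kappa t\ge r/2$ on $[\epsilon r,2\epsilon r]$. Hence
\[
q(r)\le e^{-\epsilon r\underline H(r/2)}+e^{-r/(64\epsilon)}.
\]
By (H1), $\underline H(r/2)\to\infty$. As $\epsilon$ is arbitrarily small, $q$ decays faster than every exponential as $r\to\infty$. Since also $q\le1$, the integral over $r$ is finite. This proves \eqref{E.ind}, and with it \eqref{E.finite}. \qed

\subsection{Proof of Proposition \ref{P.fin}}\label{S5.3}
As before we may assume that $\Lambda$ is compact, say $\Lambda=[0,T]$.

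\step1 Let $B_1,\dots,B_N$ be independent Brownian bridges from $0$ to $0$. For affine functions $\ell=(\ell_1,\dots,\ell_{N-1})$, let $P^\ell$ be the law of the curves $\CL_i=B_i+\ell_1+\dots+\ell_{i-1}$, reweighted by $\prod_{i<N}W_\Lambda(\CL_i,\CL_{i+1})$ and normalized. Let $\CG$ be the set of countable convex combinations of the $P^\ell$. All of its members have the $H$-Brownian Gibbs property. We regard $B_i$ as a function of $\CL_i$, obtained by subtracting the chord.

Introduce the Jacobi coordinates
\[
\bar B=\frac{B_1+\dots+B_N}N,\qquad J_i=\frac{B_{i+1}+\dots+B_N}{N-i}-B_i\quad(1\le i<N),\qquad J_N=0.
\]
Their coefficient vectors are orthogonal. So before reweighting they are independent bridges, and $J_i$ has variance parameter $1+1/(N-i)$ for $i<N$. With $\kappa_i=(N-i-1)/(N-i)$ we have
\[
\CL_1=\bar B-\frac{N-1}NJ_1,\qquad\CL_{i+1}-\CL_i=\ell_i+J_i-\kappa_iJ_{i+1}.
\]
Note that $\kappa_1>0$ because $N\ge3$. The weight does not involve $\bar B$. Under every member of $\CG$, therefore, $\bar B$ keeps its law and is independent of $J_1$, so the law of $J_1$ determines that of $\CL_1$.

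Let $\m$ be the law of $J_1$ before reweighting. We apply Lemma \ref{L.dense}(b) with $X=J_1$ and $Y=\CL_2(0)$. Two measures $P^\ell$ with different values of $\ell_1(0)$ give equivalent laws to $X$ and singular laws to $Y$. It remains to show that the laws of $J_1$ are dense in $\Dn(\m)$. From now on $\E$ refers to the unweighted bridges. By Lemma \ref{L.dense}(a), it suffices to take a bounded $F$ for which
\begin{equation}\label{E.V}
\E\Big[F(J_1)\exp\Big(-\sum_{i=1}^{N-1}\int_0^TV_i\big(\ell_i+J_i-\kappa_iJ_{i+1}\big)\,dt\Big)\Big]\le0\qquad\text{for all }\ell
\end{equation}
when all $V_i=H$, and to show that $F\le0$ $\m$-almost everywhere.

\step2 Inequality \eqref{E.V} holds for all continuous $V_1,\dots,V_{N-1}$ that are bounded below. Indeed, after adding constants we may assume $V_i\ge0$. Take $z_{i,m}$ and $c_{i,m}$ from (H3). In the inequality for $H$, replace $\ell_i$ by $\ell_i+z_{i,m}$, multiply by $\exp(T\sum_ic_{i,m})$ and let $m\to\infty$. The weights are dominated by $\exp(\sum_i\int_0^T|\ell_i+J_i-\kappa_iJ_{i+1}|\,dt)$, which is integrable.

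\step3 We deduce that for all bounded continuous $V_1,V_2$ and all affine $\ell_1,\ell_2$,
\begin{equation}\label{E.V2}
\E\Big[F(J_1)\exp\Big(-\int_0^TV_1(\ell_1+J_1-\kappa_1J_2)\,dt-\int_0^TV_2(\ell_2+J_2)\,dt\Big)\Big]\le0.
\end{equation}
For $N=3$ this is \eqref{E.V}. For $N\ge4$, take $\ell_i=0$ and $V_i(x)=\beta x^2$ for $i\ge3$. These terms contribute the factor $e^{-\beta Q}$, where $Q=\sum_{i=3}^{N-1}\|J_i-\kappa_iJ_{i+1}\|_{L^2}^2$ is independent of $(J_1,J_2)$. Since $\PP(Q<\epsilon)>0$ for every $\epsilon>0$, under the weight $e^{-\beta Q}/\E e^{-\beta Q}$ we have $Q\to0$ in probability as $\beta\to\infty$. The same holds for $\|J_3\|_{L^2}\le N\sqrt Q$. The average over $(J_1,J_2)$ of the remaining factors in \eqref{E.V} is a bounded function of $J_3$ that is continuous in $L^2$. Dividing \eqref{E.V} by $\E e^{-\beta Q}$ and letting $\beta\to\infty$ gives \eqref{E.V2}.

\step4 Write $\ell_2+J_2=\tau Y$, where $\tau^2=1+1/(N-2)$. Then $Y$ is a Brownian bridge, independent of $J_1$, whose endpoints $y,y'$ can be chosen freely. Let $\dr$ be smooth and bounded with bounded derivative, and let $A\in\R$. In \eqref{E.V2} take
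\[
V_2(\tau x)=\tfrac12\big(\dr'(x)+\dr(x)^2\big),\qquad\ell_1(t)=At-\kappa_1\ell_2(t).
\]
Multiply by $(2\pi T)^{-1/2}\exp\big(-(y'-y)^2/(2T)+\int_y^{y'}\dr\big)$ and integrate over $y'$. This turns $Y$ into a Brownian motion started at $y$ and weighted by
\[
\exp\Big(\int_y^{Y(T)}\dr-\frac12\int_0^T(\dr'+\dr^2)(Y)\,dt\Big)=\exp\Big(\int_0^T\dr(Y)\,dY-\frac12\int_0^T\dr(Y)^2\,dt\Big),
\]
where we used It\^o's formula. By Girsanov's theorem,
\begin{equation}\label{E.V3}
\E\Big[F(J_1)\exp\Big(-\int_0^TV_1\big(At+J_1(t)-\kappa_1\tau Y(t)\big)\,dt\Big)\Big]\le0,
\end{equation}
where now $Y$ is the diffusion with drift $\dr$ started at $y$, still independent of $J_1$.

Let $g$ be a polynomial, and take $A$ so large that $\gamma(t)=(At-g(t))/(\kappa_1\tau)$ has $\gamma'>1$ on $[0,T]$. Using the diffusions of Lemma \ref{L.clock} in \eqref{E.V3}, we obtain
\[
\E\Big[F(J_1)\exp\Big(-\int_0^TV_1\big(g(t)+J_1(t)\big)\,dt\Big)\Big]\le0.
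\]
By bounded convergence this extends to all continuous $g$, and then, through $V_1=\min(H,n)$, to $V_1=H$. This is \eqref{E.neg} for the function $x\mapsto F(-x)$, with $\rho$ the law of $-J_1$ and $y_0=0$. Case (A) of Lemma \ref{L.spike} gives $F(J_1)\le0$ almost surely. \qed

\section{Proofs of lemmas from Section \ref{S2.3}}\label{S6}

\subsection{Proofs of Lemmas \ref{L.mom} and \ref{L.inj}}

\begin{proof}[Proof of Lemma \ref{L.mom}]
Fix a non-empty $S$. Restrict $\mu_v$ to the set where $y_j>0$ for all $j\in S$, and take the image under $y\mapsto(\log y_j)_{j\in S}$. The two resulting measures have Laplace transforms that are finite and equal on a non-empty open set. After an exponential tilt they have the same moment generating function near the origin, so they coincide. Thus $\mu_1$ and $\mu_2$ agree on the sets $\{y_j>z_j\text{ for all }j\in S\}$ with $z_j\ge0$. Together with the whole space, these sets form a $\pi$-system that generates the Borel sets.
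\end{proof}

\begin{proof}[Proof of Lemma \ref{L.inj}]
For each open interval $I\subset(a,b)$ with rational endpoints, choose $\psi_{I,n}\in\CS$ with values in $[0,1]$ and support in $I$, such that for each $u\in I$ we have $\psi_{I,n}(u)=1$ for large $n$. Let $\CS_0$ consist of all $r\psi_{I,n}$ with $r\in\mathbb Q$. Put
\[
\phi^v(u,r)=H^v(d^v(u)+r)-H^v(d^v(u)),\qquad m^v(u)=\w(H^v)-d^v(u)\in(0,\infty].
\]
If $r<\inf_Im^v$, bounded convergence gives
\begin{equation}\label{E.lim}
\lim_{n\to\infty}U^{H^v}_{r\psi_{I,n}}(d^v)=\exp\Big(-\int_I\phi^v(u,r)\,du\Big)>0.
\end{equation}
If $r>\inf_Im^v$, the limit is zero. It follows that $m^1=m^2$ on $(a,b)$. Otherwise a rational $r$ strictly between $m^1(u)$ and $m^2(u)$ and a short interval $I\ni u$ would give different limits.

Fix $r\in\mathbb Q$. On the open set $\{u\in(a,b):r<m^1(u)\}$ the functions $\phi^1(\cdot,r)$ and $\phi^2(\cdot,r)$ are locally bounded, and by \eqref{E.lim} they agree almost everywhere. On the rest of $(a,b)$ both are infinite. So for almost every $u$ we have $\phi^1(u,r)=\phi^2(u,r)$ for all rational $r$, and by right-continuity for all real $r$. Letting $r\to-\infty$ gives $H^2(d^2(u))-H^1(d^1(u))=H^2(-\infty)-H^1(-\infty)$. Substituting $r=x-d^2(u)$ gives the claim.
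\end{proof}

\subsection{Proofs of Lemmas \ref{L.dense} and \ref{L.clock}}

\begin{proof}[Proof of Lemma \ref{L.dense}]
(a) Suppose that $\mu\in\Dn(\m)$ is not in the closure of $\mathcal K$. By the Hahn-Banach theorem in $L^1(\m)$, there are a bounded $F$ and $c\in\R$ with $\int F\,d\nu\le c<\int F\,d\mu$ for all $\nu\in\mathcal K$. The hypothesis, applied to $F-c$, gives $F\le c$ almost everywhere, a contradiction.

(b) Choose $c_0,c_1,\ldots>0$, with sum $c$, such that $\|P_X-P'_X\|\le2c_0$ and $2c<\|P_Y-P'_Y\|$. Put $\sigma_0=P_X-P'_X$. Suppose that $\sigma_j\ll\m$ is a signed measure with total mass zero and $\|\sigma_j\|\le2c_j$. Adding the same measure to the positive and negative parts of $\sigma_j/c_j$, we can write $\sigma_j=c_j(\mu-\mu')$ with $\mu,\mu'\in\Dn(\m)$. By density there are $P^j,\tilde P^j\in\CG$ such that
\[
\sigma_{j+1}=\sigma_j-c_j\big(P^j_X-\tilde P^j_X\big)
\]
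has norm at most $2c_{j+1}$. Continuing in this way, we get $P_X-P'_X=\sum_{j\ge0}c_j(P^j_X-\tilde P^j_X)$. The measures
\[
Q=\frac{P+\sum_jc_j\tilde P^j}{1+c},\qquad Q'=\frac{P'+\sum_jc_jP^j}{1+c}
\]
belong to $\CG$ and satisfy $Q_X=Q'_X$. On the other hand, $(1+c)\|Q_Y-Q'_Y\|\ge\|P_Y-P'_Y\|-2c>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L.clock}]
Extend $\gamma$ smoothly to $\R$ so that $\gamma'\ge1$, with equality outside a compact set. Let $\eta_n\ge0$ be smooth and $1/n$-periodic, with
\[
\int_0^{1/n}\eta_n\le n^{-2}\qquad\text{and}\qquad\int_0^{1/n}\eta_n^2\ge1.
\]
One tall narrow bump in each period achieves this. Put $u=\gamma'+\eta_n$ and $\phi(z)=\gamma(0)+\int_0^zu$. Then $\phi$ is a diffeomorphism of $\R$, and
\begin{equation}\label{E.close}
|\phi(z)-\gamma(z)|\le(|z|+1)/n.
\end{equation}
Let $\Theta$ solve $d\Theta=dt+u(\Theta)^{-1}dB$ with $\Theta(0)=0$. The coefficients are bounded and Lipschitz. By It\^o's formula, $Y_n=\phi(\Theta)$ solves the required equation with
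\[
\dr_n=\Big(u+\frac{u'}{2u^2}\Big)\circ\phi^{-1},
\]
which is smooth and bounded with bounded derivative.

We show that the martingale $\Theta(t)-t$ is small. Define $f$ by $f(0)=0$ and
\[
f'(z)=2\int_{-\infty}^z\exp\Big(-2\int_y^zu^2\Big)\,dy.
\]
The integral of $u^2$ over any interval of length $1/n$ is at least $1$, so $0\le f'\le(2/n)\sum_{j\ge0}e^{-2j}\le3/n$. Moreover $f''=2-2u^2f'$, that is, $f'+f''/(2u^2)=u^{-2}$. It\^o's formula and $u\ge1$ now give
\[
\E\big[(\Theta(T)-T)^2\big]=\E\int_0^Tu(\Theta(t))^{-2}\,dt=\E f(\Theta(T))\le\frac3n\,\E|\Theta(T)|\le\frac{3(T+\sqrt T)}n.
\]
By Doob's inequality, $\max_{t\le T}|\Theta(t)-t|\to0$ in probability as $n\to\infty$. Together with \eqref{E.close} this proves the lemma.
\end{proof}

\end{document}
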